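# Probing Capacity via Shannon Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Asnani, Permuter and Weissman on the capacity of a channel whose i.i.d. states can be probed, at a joint cost, by both the encoder and the decoder. The encoder's action and its rule for responding to the probe are treated as a single input letter. Achievability then takes one threshold test and one expurgation, and the converse takes one chain of entropy inequalities. A linear dependence argument bounds the auxiliary alphabet. The bound is at least as strong as the original whenever the decoder has two or more actions. When it has only one, we show that the original bound is too small by one letter and that ours is tight.

## I. Introduction

Shannon [1] found the capacity of a channel with i.i.d. states known causally at the encoder by coding over *strategies*, that is, maps from states to inputs. Weissman [2] allowed the encoder to take actions that affect the states. Asnani, Permuter and Weissman [3] considered actions that leave the states alone but determine what each terminal learns about them. Their main result [3, Theorem 4] is a single-letter formula for the *probing capacity* when both terminals act under a joint cost constraint. Ahmadi and Simeone [4] extended encoder probing to degraded broadcast channels.

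In [3], achievability is obtained by invoking the coding theorem of [2] for each decoder action, with a reduced cost budget. The converse introduces an auxiliary variable whose alphabet grows with the block length. It then needs five Markov chains, concavity of the capacity in the cost, a convexity argument to make the encoder deterministic, and an appeal to the support lemma.

The closest work in method is that of Kramer [5], who uses strategies as inputs for networks with in-block memory and improves the cardinality bound for action-dependent channels. His point-to-point theorem has no receiver actions, and its converse comes from a general cut-set bound. Strategies that include an action also appear in source coding [6], and strategies induced by a given code appear in the multiple-access converse of [7].

In this paper, we prove the two-sided theorem directly, using no earlier coding theorem or cut-set bound. Two observations shorten the proof.

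- Any code selects a strategy in each epoch, and given the whole past, that strategy and the decoder's action determine the law of the output. This one identity replaces the Markov chains and the concavity and convexity arguments.
- A random codeword drawn at the full budget meets the cost constraint with probability at least $1/3$ for large block lengths. Discarding the other codewords loses no rate, so there is no need to reduce the budget or to divide the block among the decoder's actions.

The individual tools are classical. Strategies are from [1] and threshold decoding is from [8]. The use of the central limit theorem for input constraints and the support reduction argument follow Gallager [9, Secs. 7.3 and 4.5]. Our contribution is the resulting proof and the corrected cardinality bound.

Section II describes the model and its strategy channel, and Section III proves the theorem. Section IV derives the non-causal result [3, Theorem 1]. Section V shows by example that the cardinality bound is tight, and Section VI concludes. Theorem numbers in [3] refer to its October 2010 arXiv version.

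## II. Equivalence between Probing and a Channel with Strategy Inputs

All alphabets are finite and logarithms are to base 2. We write $X^i=(X_1,\dots,X_i)$. Besides elementary properties of entropy, we use only the inequalities of Markov and Fano, the weak law of large numbers, and the central limit theorem.

### A. Problem Setup

The message $M$ is uniform on $\mathcal M$. The states $S_1,\dots,S_n$ are i.i.d. $\sim P_S$ and independent of $M$. A code of length $n$ operates as follows.

- *Probing:* In epoch $i$ the encoder takes an action $A_{e,i}$, a function of $M$. The decoder takes an action $A_{d,i}$, a function of $Y^{i-1}$. They observe $S_{e,i}$ and $S_{d,i}$ respectively, through a memoryless channel $P_{S_e,S_d|S,A_e,A_d}$.
- *Encoding:* The input $X_i=f_{e,i}(M,S_e^i)$ produces $Y_i$ through a memoryless channel $P_{Y|X,S}$.
- *Decoding:* The estimate $\hat M$ is a function of $Z^n$, where $Z_i=(Y_i,S_{d,i})$.

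The actions must satisfy, with probability one,

$$\frac1n\sum_{i=1}^n\Lambda(A_{e,i},A_{d,i})\le\Gamma. \tag{1}$$

We assume $\Gamma\ge\min\Lambda$, since otherwise no code exists. A rate $R$ is achievable if there are such codes with $|\mathcal M|\ge2^{nR}$ and $P_e=P(\hat M\ne M)\to0$. The probing capacity $C(\Gamma)$ is the supremum of the achievable rates.

### B. The Strategy Channel

A *strategy* is a pair $t=(b,\phi)$ with $b\in\mathcal A_e$ and $\phi:\mathcal S_e\to\mathcal X$. To play $t$ is to take action $b$, observe $S_e$, and send $\phi(S_e)$. If the encoder plays $t$ and the decoder takes action $a$, the cost is $\Lambda(t,a):=\Lambda(b,a)$, and the output $z=(y,s_d)$ has probability

$$W(z|t,a)=\sum_{s_e}\sum_{s}P_S(s)\,P_{S_e,S_d|S,A_e,A_d}(s_e,s_d|s,b,a)\,P_{Y|X,S}(y|\phi(s_e),s). \tag{2}$$

Define

$$C^*=\max I(T;Z|A_d), \tag{3}$$

where $Z\sim W(\cdot|T,A_d)$ and the maximum is over all joint laws of a strategy $T$ and an action $A_d$ with $\mathsf E[\Lambda(T,A_d)]\le\Gamma$. There are finitely many strategies, so the maximum is attained.

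## III. Optimal Probing at the Two Terminals

**Theorem 1** ([3, Theorem 4], with a revised cardinality bound). *The probing capacity is*

$$C(\Gamma)=C^*=\max I(U;Y,S_d|A_d), \tag{4}$$

*where the maximum is over finite alphabets $\mathcal U$ and joint distributions*

$$P_S\,P_{A_d}\,P_{U|A_d}\,\mathbf 1_{\{A_e=g(U,A_d)\}}\,P_{S_e,S_d|S,A_e,A_d}\,\mathbf 1_{\{X=f(U,S_e,A_d)\}}\,P_{Y|X,S}$$

*with $\mathsf E[\Lambda(A_e,A_d)]\le\Gamma$. The maximum is attained with*

$$|\mathcal U|\le\min\{\,|\mathcal Y||\mathcal S_d|+1,\ |\mathcal A_e||\mathcal S_e||\mathcal X|\,\}. \tag{5}$$

*Proof:* The second equality in (4) is a change of variables. Given $(U,g,f)$, let $T=(g(U,A_d),f(U,\cdot,A_d))$. This is a function of $(U,A_d)$, and given $(U,A_d)$ the output has law $W(\cdot|T,A_d)$. Hence $I(U;Z|A_d)=I(T;Z|A_d)$, and the expected costs agree. In the other direction, take $U=T$.

***Achievability:*** Rate zero is achieved by repeating a cheapest pair of actions. Fix $0<R<C^*$ and a maximizer $P$ in (3). Put $K=4\lceil2^{nR}\rceil$ and $Q(z|a)=\sum_tP(t|a)W(z|t,a)$.

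- *Codebook:* Draw $A_d^n$ i.i.d. $\sim P_{A_d}$. Given $A_d^n$, draw the strategies $T_i(m)\sim P(\cdot|A_{d,i})$ independently for $i\le n$ and $m\le K$.

- *Encoding:* To send $m$, the encoder plays $T_i(m)$ in epoch $i$. The decoder takes action $A_{d,i}$ whatever it has seen.

- *Decoding:* The decoder outputs the unique $m$ for which

$$L_m:=\prod_{i=1}^n\frac{W(Z_i|T_i(m),A_{d,i})}{Q(Z_i|A_{d,i})}>nK,$$

  and an arbitrary message if there is no unique one. The denominators are positive with probability one.

- *Probability of Error:* Let $m$ be sent. The triples $(A_{d,i},T_i(m),Z_i)$ are i.i.d., so $\frac1n\log L_m\to C^*$ in probability, while $\frac1n\log(nK)\to R<C^*$. For $m'\ne m$, the codeword $T^n(m')$ is independent of $Z^n$ given $A_d^n$, so $\mathsf E[L_{m'}|A_d^n,Z^n]=1$. Markov's inequality gives $P(L_{m'}>nK)\le1/(nK)$. Averaged over codebooks, the error probability of $m$ is therefore at most

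$$\epsilon_n:=P(L_m\le nK)+\frac1n\longrightarrow0,$$

  and $\epsilon_n$ does not depend on $m$.

- *Cost:* Call $m$ *good* for a codebook if $\sum_i\Lambda(T_i(m),A_{d,i})\le n\Gamma$ and the error probability of $m$ is at most $12\epsilon_n$. The summands are i.i.d. with mean at most $\Gamma$. So the first condition has probability at least $1/3$ for large $n$, by the central limit theorem, or trivially if the summands are constant. The second fails with probability at most $1/12$, by Markov's inequality. Thus each message is good with probability at least $1/4$, and some codebook has at least $K/4\ge2^{nR}$ good messages.

Fix that codebook and keep only its good messages. The decoding rule is unchanged, except that a discarded message is replaced by any retained one. This code satisfies (1) and has $P_e\le12\epsilon_n$.

***Converse:*** Consider any code, and let $V_i=(M,S_e^{i-1},Z^{i-1})$. In epoch $i$ the encoder plays the strategy

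$$T_i=\big(A_{e,i},\ f_{e,i}(M,S_e^{i-1},\cdot\,)\big).$$

The pair $(T_i,A_{d,i})$ is a function of $V_i$. Since $S_i$ is independent of $V_i$ and both channels are memoryless,

$$P(Z_i=z\,|\,V_i)=W(z|T_i,A_{d,i}). \tag{6}$$

Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Then

$$\begin{aligned}
I(M;Z^n)&=\sum_{i=1}^n\big[H(Z_i|Z^{i-1})-H(Z_i|M,Z^{i-1})\big]\\
&\overset{(a)}{\le}\sum_{i=1}^n\big[H(Z_i|A_{d,i})-H(Z_i|V_i)\big]\\
&\overset{(b)}{=}n\big[H(Z_J|A_{d,J},J)-H(Z_J|T_J,A_{d,J})\big]\\
&\le n\,I(T_J;Z_J|A_{d,J})\overset{(c)}{\le}nC^*,
\end{aligned}$$

where

- (a) holds because $A_{d,i}$ is a function of $Z^{i-1}$, and $V_i$ contains $(M,Z^{i-1})$.
- (b) holds because, by (6), the law of $Z_J$ given $(J,V_J)$ is $W(\cdot|T_J,A_{d,J})$.
- (c) holds because $(T_J,A_{d,J})$ is feasible in (3): its expected cost is the expectation of the left side of (1).

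Fano's inequality, $H(M|Z^n)\le1+P_e\log|\mathcal M|$, now gives $(1-P_e)\log|\mathcal M|\le1+nC^*$. So every achievable rate is at most $C^*$.

***Cardinality:*** Choose a maximizer $P$ in (3) with smallest support, and fix $a$ with $P_{A_d}(a)>0$. We claim that the vectors

$$v(t)=\big(W(\cdot|t,a),\ \Lambda(t,a)\big)\in\mathbb R^{|\mathcal Y||\mathcal S_d|+1},\qquad P(t|a)>0,$$

are linearly independent.

Suppose instead that $\sum_tc(t)v(t)=0$ with $c\ne0$. Adding all coordinates but the last gives $\sum_tc(t)=0$. Hence $P(\cdot|a)+\theta c$ is a distribution for $\theta$ in a closed bounded interval around $0$. Along this interval the expected cost and $H(Z|A_d)$ are constant, and $H(Z|T,A_d)$ is affine in $\theta$. One of the two endpoints therefore gives a maximizer with smaller support, a contradiction.

So at most $|\mathcal Y||\mathcal S_d|+1$ strategies are used with $a$. Moreover, (2) writes $v(b,\phi)$ as $\sum_{s_e}w(b,s_e,\phi(s_e))$, where $w$ consists of the inner sum in (2) and a last coordinate $\Lambda(b,a)/|\mathcal S_e|$. All the $v(t)$ thus lie in the span of the $|\mathcal A_e||\mathcal S_e||\mathcal X|$ vectors $w(b,s_e,x)$, which gives the second bound.

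For each $a$, number the strategies used with it $1,2,\dots$. Let $U$ be the number of $T$, and let $g(u,a)$ and $f(u,\cdot,a)$ be the two components of strategy number $u$. This proves (5). ∎

**Note 1** (The original cardinality bound). The bound stated in [3, Theorem 4] is

$$|\mathcal U|\le\min\{\,|\mathcal Y||\mathcal S_d||\mathcal A_d|,\ |\mathcal S||\mathcal A_d||\mathcal A_e||\mathcal S_e||\mathcal S_d||\mathcal X|+4\,\}.$$

Its second term always follows from (5), and its first follows from (5) whenever $|\mathcal A_d|\ge2$. For $|\mathcal A_d|=1$ the first term is false in general, as Section V shows.

**Note 2** (Adaptive probing and feedback). The converse uses (1) only in expectation. Of the code, it needs only that $T_i$ be a function of $V_i$ and that $A_{d,i}$ be a function of $Z^{i-1}$. So the capacity is unchanged if the cost is constrained on average, if each terminal's actions depend on its past state observations (an extension noted in [3]), or if $Z^{i-1}$ is fed back to the encoder.

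## IV. Non-causal Probing with the State Known at the Decoder

Now let only the encoder act, with $A^n$ a function of $M$ and per-letter cost $\Lambda(A)$. Let $S_e=h(S,A)$ for a function $h$, let $S_d=S$, and allow non-causal encoding $X^n=f_e(M,S_e^n)$. In [3, Theorem 1], $A$ is binary and $h$ either reveals or erases the state.

**Theorem 2** ([3, Theorem 1]). *With either causal or non-causal encoding, the capacity is $\max I(X;Y|S)$ over the distributions $P_AP_S\mathbf 1_{\{S_e=h(S,A)\}}P_{X|S_e,A}P_{Y|X,S}$ with $\mathsf E[\Lambda(A)]\le\Gamma$.*

*Proof:* ***Achievability:*** A random strategy $T=(A,\Phi)$ independent of $S$ induces a distribution of the stated form, with $P_{X|S_e,A}(x|s_e,b)=P(\Phi(s_e)=x|A=b)$. Every such distribution arises in this way, by drawing the values $\Phi(s_e)$ independently given $A$. Since $X$ is a function of $(T,S)$,

$$I(T;Y,S)=I(T;Y|S)=I(X;Y|S).$$

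By Theorem 1, the stated maximum is the causal capacity.

***Converse:*** Given a non-causal code, let $\Phi_i(s_e)$ be the $i$th symbol of $f_e(M,S_e^n)$ with $S_{e,i}$ replaced by $s_e$. The strategy $T_i=(A_i,\Phi_i)$ is a function of $M$ and $(S_j)_{j\ne i}$, so it is independent of $S_i$. Hence, with $J$ as before, $T_J$ is independent of $S_J$. The variables at time $J$ therefore have a distribution of the stated form, with expected cost at most $\Gamma$. Since $M$ is independent of $S^n$ and $X^n$ is a function of $(M,S^n)$,

$$I(M;Y^n,S^n)=H(Y^n|S^n)-\sum_{i=1}^nH(Y_i|X_i,S_i)\le n\,I(X_J;Y_J|S_J).$$

Fano's inequality completes the proof. ∎

## V. An Example

**Example 1** (Two outputs, three strategies). Let $S\sim\mathrm{Bern}(1/2)$ and $Y=X\oplus S$, with $X$ binary. The encoder observes $S$ if $A_e=1$ and an erasure if $A_e=0$. Let $|\mathcal A_d|=|\mathcal S_d|=1$, let the cost be $A_e$, and let $0<\Gamma<1$.

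Any value of $U$ with $A_e=0$ makes $Y$ uniform. Therefore

$$I(U;Y)=H(Y)-H(Y|U)\le1-P(A_e=0)\le\Gamma.$$

Equality holds exactly when $P(A_e=0)=1-\Gamma$, the output $Y$ is uniform, and every value of $U$ used with $A_e=1$ determines $Y$. This requires at least three values of $U$: one that does not probe, one that forces $Y=0$, and one that forces $Y=1$. Three suffice: take a strategy that does not probe with probability $1-\Gamma$, and the probing strategies $X=S$ and $X=S\oplus1$ with probability $\Gamma/2$ each.

Thus $C(\Gamma)=\Gamma$, and attaining it requires $|\mathcal U|\ge3=|\mathcal Y||\mathcal S_d|+1$. The bound of [3, Theorem 4] allows only two values here, as does that of its encoder-only case [3, Theorem 3]. The capacity formulas in those theorems are correct once the extra letter is allowed.

## VI. Conclusion

Once the encoder's action and response rule are combined into one letter, two-sided probing is described by the single channel $W$ of (2). The probing capacity formula then follows from a threshold test with expurgation and from the identity (6). The same description bounds the auxiliary alphabet, with one letter accounting for the cost constraint.

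The argument relies on causality. It does not address the problem, raised in [3], in which the decoder chooses its actions after seeing the whole output block.
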